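\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newcommand{\kt}{\kappa}
\newcommand{\Li}{\mathfrak{L}}
\newcommand{\lie}{\mathscr{L}}
\newcommand{\at}{\mathfrak{a}}
\newcommand{\ct}{\mathfrak{c}}
\newcommand{\et}{\mathfrak{e}}
\newcommand{\ft}{\mathfrak{f}}
\newcommand{\gt}{\mathfrak{g}}
\newcommand{\hg}{\mathfrak{h}}
\newcommand{\lt}{\mathfrak{l}}
\newcommand{\mt}{\mathfrak{m}}
\newcommand{\nt}{\mathfrak{n}}
\newcommand{\qt}{\mathfrak{q}}
\newcommand{\rt}{\mathfrak{r}}
\newcommand{\vt}{\mathfrak{v}}
\newcommand{\zt}{\mathfrak{z}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Lb}{\mathbf{L}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

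\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\title[A sharp deployment theorem]{A sharp deployment theorem for compact homogeneous CR~manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 32V05; Secondary: 32M10, 17B22, 53C30}
\keywords{Compact homogeneous $CR$ manifold, $CR$-deployment, flag manifold, twistor fibration}

\begin{document}
\begin{abstract}
We determine the compact homogeneous spaces on which every $\nt$-reductive $CR$ structure has an equivariant $CR$-deployment over a complex flag manifold. They are those for which a system of roots attached to the isotropy is reduced, and then the deployment can be chosen to extend holomorphically with Stein fibers. The deployment theorem of Altomani, Medori and Nacinovich, stated without this condition, fails on every other space.

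In general the flag manifold must be replaced by a twistor space with a partial complex structure, and no smaller class of targets will do. We also list the minimal orbits of finite type of real forms that have no equivariant deployment over a flag manifold.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the fibrations of compact homogeneous $CR$ manifolds over complex flag manifolds. In \cite{AMN} Altomani, Medori and Nacinovich singled out the \emph{$\nt$-reductive} manifolds, which are the orbits of least dimension of a compact group $\K_0$ in the algebraic homogeneous spaces of its complexification. They also introduced \emph{$CR$-deployments}: submersions with totally real fibers, whose target has the weakest structure making the map $CR$. Their main result \cite[Theorems 7.8, 7.9]{AMN} asserts that every $\nt$-reductive manifold has an equivariant deployment over a complex flag manifold, and gives a condition for its holomorphic extension to have Stein fibers. (We always refer to the arXiv version of \cite{AMN}.) Related fibrations appear in \cite{AS,GH}, and the theory was continued in \cite{MN}. An example shows that a further hypothesis is needed.

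Give $M=\mathbb{CP}^3=\mathbf{Sp}(2)/(\mathbf U(1)\times\mathbf{Sp}(1))$ the structure of $CR$ dimension one which is tangent to the fibers of the Penrose fibration $\mathbb{CP}^3\to S^4$. The factor $\mathbf U(1)$ grades the complexified Lie algebra as $\kt=\kt(-2)\oplus\cdots\oplus\kt(2)$. The structure is described by the subalgebra
\[
\vt=\kt(0)\oplus\kt(2)
\]
and is $\nt$-reductive. The only proper parabolic subalgebra containing $\vt$ is $\qt=\vt\oplus\kt(1)$. The corresponding map is the identity of $\mathbb{CP}^3$, which is not a deployment. So \cite[Theorem 7.8]{AMN} is false as stated. The proof of \cite[Proposition 7.7]{AMN} enlarges a parabolic subalgebra by a single weight space $\kt_{-\nu}$, and the result is not a subalgebra when $2\nu$ is also a weight. That argument is valid for groups of type $A$. We know of no earlier correction.

We find the exact range of the statement. Let $\Zc(\M_0)$ be the set of nonzero weights in $\kt$ of a maximal torus of the centralizer of a closed subgroup $\M_0$. We prove that \emph{all $\nt$-reductive structures on $\K_0/\M_0$ have an equivariant deployment over a flag manifold if and only if $\Zc(\M_0)$ contains no pair $\nu,2\nu$}. In this case one map has both the deployment property and an extension with Stein fibers (Theorem~\ref{main}). This covers every $\K_0$ when $\M_0$ lies in a torus. Even there the maximal parabolic subalgebras prescribed in \cite{AMN} can fail (Example~\ref{ex1}), and we select a good one by a convexity argument.

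Without any hypothesis on $\M_0$, \emph{every $\nt$-reductive manifold has a deployment, with Stein fibers in the extension, over a $CR$ twistor space}. These are flag manifolds whose invariant $CR$ structure is complex along the fibers of a generalized Penrose fibration. They are exactly the $\nt$-reductive manifolds that cannot be deployed any further (Theorem~\ref{twistor}).

The minimal orbits of real forms in complex flag manifolds were a motivation for \cite{AMN}. We settle the question for all those of finite type. They have deployments over flag manifolds with Stein fibers in the extension, except for two classical series and nineteen exceptional orbits (Theorem~\ref{orbits}). We do not give the corresponding list in infinite type.

The paper is arranged as follows. In \S\ref{s2} we fix notation and give criteria for Stein fibers. In \S\ref{s3} we express the problem in terms of $\Zc(\M_0)$, and \S\ref{s4} contains the convexity argument. The three results above are proved in \S\ref{s5}, \S\ref{s6} and \S\ref{s7}. In \S\ref{s8} we drop $\nt$-reductiveness, and \S\ref{s9} contains two examples.

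\section{Homogeneous $CR$ manifolds and deployments}\label{s2}
Let $\K_0$ be a connected compact Lie group and $\K$ its complexification, with Lie algebras $\kt_0$ and $\kt$. Conjugation is taken with respect to $\kt_0$. For a complex subalgebra $\et\subset\kt$ we put $\Li(\et)=\et\cap\bar\et$, and denote by $\nt(\et)$ the ideal of the $\ad$-nilpotent elements of $\mathrm{rad}(\et)\cap[\kt,\kt]$. We write $\lie(\cdot)$ for the generated Lie subalgebra. We recall some material from \cite[\S\S2--4]{AMN}.

Let $\M_0\subset\K_0$ be a closed subgroup, $\M$ its complexification and $\mt$ the Lie algebra of $\M$. Invariant $CR$ structures on $M=\K_0/\M_0$ correspond to $\Ad(\M_0)$-invariant complex subalgebras $\vt$ with $\Li(\vt)=\mt$. The structure is \emph{$\nt$-reductive} if
\[
\vt=\mt\oplus\nt,\qquad \nt=\nt(\vt).
\]
Then $\V=\M\ltimes\V_n$, with $\V_n=\exp\nt$, is an algebraic group, and $M$ is a generic $CR$ submanifold of $\K/\V$.

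A $CR$ map $\phi:M\to N$ which is a smooth submersion is a \emph{$CR$-spread} if the sections of $T^{0,1}M$ and the vertical fields generate, by brackets, all complex vector fields that $d\phi$ sends into $T^{0,1}N$. It is a \emph{$CR$-deployment} if in addition its fibers are totally real. Suppose that $\phi$ is equivariant and that $N$ is described by $\et$ at the image of the base point. By \cite[Proposition 3.10]{AMN}, $\phi$ is $CR$ if and only if $\vt\subset\et$, and then
\begin{align}
\text{$\phi$ is a spread}&\iff \et=\lie(\vt+\Li(\et)),\label{spread}\\
\text{$\phi$ has totally real fibers}&\iff \vt\cap\Li(\et)=\mt.\label{real}
\end{align}
For $\nt$-reductive $M$, the last condition reads $\nt\cap\Li(\et)=0$. If $N$ is also $\nt$-reductive, with associated group $\E=\Lb\ltimes\E_n$, then $\phi$ extends to the holomorphic fibration $\K/\V\to\K/\E$.

\begin{defn}
An equivariant deployment between $\nt$-reductive manifolds is \emph{Stein} if $\E/\V$ is Stein, and \emph{strict} if $\nt\subset\nt(\et)$.
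\end{defn}

Case (a) of the next lemma is essentially \cite[Theorem 7.9]{AMN}.

\begin{lem}\label{stein}
Such a deployment is Stein, and $\E/\V$ is even affine, if
\begin{enumerate}
\item[(a)] it is strict, or
\item[(b)] for some $A\in\mt\cap i\kt_0$, all eigenvalues of $\ad A$ on $\nt$ and on $\nt(\et)$ are positive.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\E/\V$ is the quotient of $\E/\V_n$ by a free action of the reductive group $\M$, it suffices to show that $\E/\V_n$ is affine. In case (a) it is $\Lb\times(\E_n/\V_n)$, and the second factor is an affine space.

In case (b), choose an $\ad A$-invariant subspace $\mathfrak s\subset\nt(\et)$ with $\et=\Li(\et)\oplus\mathfrak s\oplus\nt$. The polynomial map
\[
\mathfrak s\times\nt\ni(Y,X)\longmapsto \Lb\exp Y\exp X\in\Lb\backslash\E\simeq\nt(\et)
\]
is biholomorphic near the origin. It commutes with conjugation by $\exp(-tA)$, which contracts both spaces to the origin as $t\to+\infty$. Hence it is an isomorphism, and $\E/\V_n\simeq\Lb\times\mathfrak s$.
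\end{proof}

For $A\in i\kt_0$, let $\qt_A$ be the sum of the eigenspaces of $\ad A$ with nonnegative eigenvalues. These are all the parabolic subalgebras of $\kt$, including $\kt$ itself. The parabolic subgroup $\Q_A$ meets $\K_0$ in the centralizer of $A$. Thus the equivariant maps from $M$ to flag manifolds of $\K$ are the projections
\[
\pi_A:M\to\K/\Q_A,\qquad A\in\at(\M_0)=\{A\in i\kt_0\mid \Ad(g)A=A,\ \forall g\in\M_0\}.
\]
Flag manifolds carry their complex structure unless another one is specified.

\section{The $\zt$-roots of a compact homogeneous space}\label{s3}
\subsection{Roots of a parabolic subalgebra}
For a parabolic $\qt$, let $\zt(\qt)$ be the intersection of $i\kt_0$ with the center of $\Li(\qt)$. Its nonzero weights $\nu$ in $\kt$ are the \emph{$\zt$-roots} of $\qt$, with root spaces $\kt_\nu$. Describe $\qt$ by crossing nodes of the Dynkin diagram, numbered as in Bourbaki. The restrictions $\nu_\alpha$ of the crossed roots $\alpha$ are the \emph{simple} $\zt$-roots. We use the following facts from Kostant \cite{Ko}.
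\begin{enumerate}
\item[(K1)] Each $\kt_\nu$ is an irreducible $\Li(\qt)$-module.
\item[(K2)] If $\mu,\nu,\mu+\nu$ are $\zt$-roots, then $[\kt_\mu,\kt_\nu]=\kt_{\mu+\nu}$.
\item[(K3)] The simple $\zt$-roots are linearly independent, every weight in $\nt(\qt)$ is a sum of them, and their root spaces generate $\nt(\qt)$.
\end{enumerate}
For a crossed node $\alpha$, delete the other crossed nodes and let $\Delta_\alpha$ be the connected component of $\alpha$. Let $c_\alpha$ be the coefficient of $\alpha$ in the highest root of $\Delta_\alpha$.

\begin{lem}\label{mult}
The positive multiples of $\nu_\alpha$ which are $\zt$-roots are $\nu_\alpha,2\nu_\alpha,\dots,c_\alpha\nu_\alpha$. In each simple ideal of $\kt$, at most one crossed node has $c_\alpha\ge2$.
\end{lem}
\begin{proof}
A root restricts to a positive multiple of $\nu_\alpha$ exactly when it is a positive root of $\Delta_\alpha$ involving $\alpha$. The highest root is reached by adding one simple root at a time, which gives the first claim.

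If $c_\alpha\geq2$, then $\Delta_\alpha$ is not of type $A$. So it contains the \emph{core} of the diagram, that is, the ends of the multiple edge, or the branch node with its three neighbors. If two nodes have this property, neither lies in the core and neither separates the other from the core. The only such pairs are $\{\alpha_1,\alpha_4\}$ in $F_4$ and $\{\alpha_1,\alpha_j\}$, $j\ge6$, in $E_n$. In $F_4$, and for $j=6,7$, the diagram $\Delta_{\alpha_1}$ is $B_3$, $D_5$, $E_6$ respectively, and $c_{\alpha_1}=1$. For $j=8$, the diagram $\Delta_{\alpha_8}$ is $D_7$ and $c_{\alpha_8}=1$.
\end{proof}

\subsection{The system $\Zc(\M_0)$}
Let $\zt$ be a maximal Abelian subspace of $\at(\M_0)$. It corresponds to a maximal torus of the centralizer of $\M_0$, so it is unique up to conjugation. Its centralizer $\Lb_0$ in $\K_0$ is connected and contains $\M_0$. By maximality, $i\zt$ is the whole center of the Lie algebra of $\Lb_0$. We denote by $\lt$ the complexification of this Lie algebra.

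\begin{defn}
$\Zc=\Zc(\M_0)$ is the set of nonzero weights of $\zt$ in $\kt$. It is \emph{reduced} if $2\nu\notin\Zc$ for all $\nu\in\Zc$.
\end{defn}

The signs $+,0,-$ of the elements of $\Zc$ divide $\zt$ into relatively open cones, the \emph{faces}. The open faces are the \emph{chambers}. The objects $\qt_A,\Q_A,\pi_A$ only depend on the face $F$ of $A$, and we write $\qt_F,\Q_F,\pi_F$. The span of $F$ is $\zt(\qt_F)$, and $F$ is its subset where the simple $\zt$-roots of $\qt_F$ are positive. For a chamber $D$ we have $\Li(\qt_D)=\lt$, and $\Zc$ is the set of $\zt$-roots of $\qt_D$. If $F\subset\bar D$, the simple $\zt$-roots of $\qt_F$ are the nonzero restrictions of those of $\qt_D$.

\begin{lem}\label{red}
If $\Zc$ contains $\nu$ and $m\nu$ for an integer $m\ge2$, then some chamber has a simple $\zt$-root $\nu_1$ with $2\nu_1\in\Zc$. The system $\Zc$ is reduced in each of these cases:
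\begin{enumerate}
\item[(a)] $\M_0$ is contained in a torus;
\item[(b)] all simple ideals of $\kt$ are of type $A$;
\item[(c)] $\kt$ is simply laced, and $[\lt,\lt]$ has rank at most $3$ and is not of type $3A_1$.
\end{enumerate}
\end{lem}
\begin{proof}
Take a chamber on which $\nu>0$ and which has a wall in $\ker\nu$. Then $\nu$ is a positive multiple of one of its simple $\zt$-roots, and Lemma~\ref{mult} gives the first claim. In case (a), $\Zc$ is the root system of $\kt$. In case (b), all $c_\alpha$ equal $1$. In case (c), $\Delta_\alpha$ has at most four nodes, so $c_\alpha\geq2$ would force $\alpha$ to be the central node of $D_4$ and $[\lt,\lt]$ to be of type $3A_1$.
\end{proof}

\subsection{The cone of an $\nt$-reductive structure}
For $\nt$-reductive $M$, set
\begin{gather*}
\Sc=\{\nu\in\Zc\mid \text{the projection of $\nt$ on $\kt_\nu$ is nonzero}\},\\
C=\{A\in\zt\mid \nu(A)>0,\ \forall\nu\in\Sc\}.
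\end{gather*}
Both depend on the choice of $\zt$. We call a face $F\subset C$ \emph{minimal} if $\bar F\cap C=F$. The closure of any face contained in $C$ contains a minimal face.

\begin{prop}\label{test}
\begin{enumerate}
\item One can choose $\zt$ so that $C\neq\emptyset$.
\item $\pi_F$ is a strict deployment if and only if $F\subset C$ and every simple $\zt$-root of $\qt_F$ is the restriction of an element of $\Sc$. Such a face is minimal.
\item If $\at(\M_0)\subset\mt$, then $\zt=\at(\M_0)$ and every equivariant deployment of $M$ over a flag manifold is of the form \textup{(2)}.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By the theorem of Weisfeiler and Borel--Tits \cite{We,BT}, the normalizer of $\V_n$ lies in a parabolic subgroup $\Q_A$ whose unipotent radical contains $\V_n$. Since $\M_0\subset\Q_A$, we have $A\in\at(\M_0)$. Take $\zt$ containing $A$.

(2) The inclusion $\nt\subset\nt(\qt_F)$ means that $F\subset C$, and it implies \eqref{real}. When it holds, (K1) shows that $\lie(\vt+\Li(\qt_F))$ is generated by $\Li(\qt_F)$ and by the root spaces of the restrictions of the elements of $\Sc$. A simple $\zt$-root is not a sum of two or more positive ones. By (K3), this algebra is $\qt_F$ exactly when all simple $\zt$-roots are among those restrictions. Then at each point of $\bar F\setminus F$ some element of $\Sc$ vanishes.

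(3) The space $\at(\M_0)$ commutes with $\mt$, hence is Abelian. It normalizes $\nt$, so $\nt\cap\kt_\nu\ne0$ for all $\nu\in\Sc$. Therefore $\nt\subset\qt_A$ and $\nt\cap\Li(\qt_A)=0$ force $A\in C$.
\end{proof}

Part (3) applies whenever $\M_0$ has maximal rank. It then gives a finite test, necessary and sufficient, for each single structure.

\section{Corners of the cone $C$}\label{s4}
The next lemma is a form of the existence of corners in realizable complexes of oriented matroids. This is due to Knauer and Marc \cite[Proposition 5.5]{KM}, who extended a result of Tracy Hall. We give a direct proof of the form that we need.

\begin{lem}\label{corner}
If $C\neq\emptyset$, there is a chamber $D\subset C$ whose closure contains exactly one minimal face.
\end{lem}
\begin{proof}
Fix a Euclidean norm on $\zt$. The function
\[
\psi(A)=|A|^2+{\sum}_{\nu\in\Sc}\,\nu(A)^{-1}
\]
is strictly convex on $C$ and has compact sublevel sets. A minimal face $F$ is closed in $C$, so $\psi|_F$ attains its minimum at a point $A_F$. Choose the minimal face $F$ so that $\psi(A_F)$ is as large as possible.

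The differential of $\psi$ at $A_F$ vanishes on the span of $F$, which is an intersection of kernels of elements of $\Zc$. Hence
\[
d\psi(A_F)={\sum}_j b_j\lambda_j,
\]
with linearly independent $\lambda_j\in\Zc$ vanishing on $F$. As $\Zc=-\Zc$, we may assume all $b_j\ge0$. Take $B\in\zt$, in the kernel of no element of $\Zc$, with all $\lambda_j(B)>0$. Let $D$ be the chamber containing $A_F+\epsilon B$ for small $\epsilon>0$. Then $D\subset C$, $F\subset\bar D$, and $\lambda_j\ge0$ on $\bar D$. By strict convexity,
\[
\psi(A)>\psi(A_F)+{\sum}_jb_j\lambda_j(A)\ge\psi(A_F)\qquad\text{for } A\in\bar D\cap C,\ A\ne A_F.
\]
A second minimal face $F'\subset\bar D$ would have $\psi(A_{F'})>\psi(A_F)$, against the choice of $F$.
\end{proof}

We call $\Sc$ \emph{saturated} if it contains every $\nu\in\Zc$ that has a positive integer multiple in $\Sc$.

\begin{prop}\label{sat}
If $C\ne\emptyset$ and $\Sc$ is saturated, then $M$ has a strict deployment over a flag manifold.
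\end{prop}
\begin{proof}
Take $D$ as in Lemma~\ref{corner}, with simple $\zt$-roots $\nu_1,\dots,\nu_\ell$, and let $F$ be the minimal face in $\bar D$. Suppose that $\nu_i>0$ on $F$. The closure of the wall
\[
G_i=\{\nu_i=0,\ \nu_j>0\text{ for }j\ne i\}
\]
does not contain $F$, hence contains no minimal face. So $G_i\not\subset C$. Since the elements of $\Sc$ are positive on $D$, one of them vanishes on $G_i$. It is a positive integer multiple of $\nu_i$, and thus $\nu_i\in\Sc$. These $\nu_i$ restrict to all the simple $\zt$-roots of $\qt_F$, so Proposition~\ref{test}(2) applies.
\end{proof}

\section{The sharp deployment theorem}\label{s5}
We first show that each pair $\nu,2\nu$ produces an obstruction.

\begin{prop}\label{obstr}
Let $D$ be a chamber with a simple $\zt$-root $\nu_1$ such that $2\nu_1\in\Zc$. Let $\nt$ be the sum of the $\kt_\mu\subset\nt(\qt_D)$ with $\mu\neq\nu_1$. Then $\mt\oplus\nt$ defines an $\nt$-reductive structure on $\K_0/\M_0$ with no equivariant deployment over a flag manifold.
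\end{prop}
\begin{proof}
The space $\nt$ is an ideal of $\qt_D$, so it is invariant under $\Q_D\supset\M_0$. Since $\mt\subset\Li(\qt_D)$ and $\nt\subset\nt(\qt_D)$, we obtain an $\nt$-reductive structure.

Suppose that $\pi_A$ is a deployment, with $A\in\at(\M_0)$. Let $\mathbf H_0$ be the identity component of the centralizer of $\M_0$ in $\K_0$, and $\mathbf H$ its complexification. The space $\zt$ spans a Cartan subalgebra for $\mathbf H$, and $D$ determines a Borel subgroup $\mathbf B$ of $\mathbf H$ contained in $\Q_D$. The $\mathbf H$-orbit of $\qt_A$ is a flag manifold of $\mathbf H$, consisting of the $\qt_{A'}$ with $A'\in\Ad(\mathbf H_0)A$. By the Bruhat decomposition, each of its $\mathbf B$-orbits contains a fixed point of $\exp(i\zt)$. Hence
\[
\qt_A=\Ad(b)\,\qt_{A'},\qquad b\in\mathbf B,\quad A'\in\zt.
\]
As $b$ normalizes $\nt$, we have $\nt\subset\qt_{A'}$. Now $\nt$ contains the root spaces of $2\nu_1$ and of the other simple $\zt$-roots $\nu_2,\dots,\nu_\ell$. So $A'\in\bar D$. This gives $b\in\Q_D\subset\Q_{A'}$ and $\qt_A=\qt_{A'}$. By \eqref{real}, no $\nu_j$ vanishes at $A'$, so $\qt_A=\qt_D$. But $\lt\oplus\nt$ is a proper subalgebra of $\qt_D$, which contradicts \eqref{spread}.
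\end{proof}

\begin{thm}[the sharp deployment theorem]\label{main}
For a closed subgroup $\M_0$ of a connected compact Lie group $\K_0$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\Zc(\M_0)$ is reduced;
\item[(ii)] every $\nt$-reductive structure on $\K_0/\M_0$ has a strict, hence Stein, deployment over a flag manifold of $\K$;
\item[(iii)] every $\nt$-reductive structure on $\K_0/\M_0$ has an equivariant deployment over a flag manifold of $\K$.
\end{enumerate}
In particular, \textup{(ii)} holds whenever $\M_0$ is contained in a torus.
\end{thm}
\begin{proof}
Under (i), every subset of $\Zc$ is saturated, by Lemma~\ref{red}. So (ii) follows from Propositions~\ref{test}(1) and~\ref{sat} and Lemma~\ref{stein}. Clearly (ii) implies (iii). If (i) fails, Lemma~\ref{red} and Proposition~\ref{obstr} show that (iii) fails.
\end{proof}

When $\M_0$ is allowed to vary, giving up equivariance does not help.

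\begin{cor}
If all simple ideals of $\kt$ are of type $A$, every $\nt$-reductive $\K_0$-homogeneous manifold has a Stein deployment over a flag manifold. Otherwise one of them has no $CR$-deployment, equivariant or not, over any complex flag manifold.
\end{cor}
\begin{proof}
The first claim follows from Lemma~\ref{red}(b). Otherwise cross a single node, with coefficient at least $2$ in the highest root of its ideal. Let $M$ be the corresponding flag manifold, with the structure of Proposition~\ref{obstr}. This structure is neither totally real nor complex. Moreover $M$ is simply connected, $\chi(M)\neq0$, and $H^2(M;\mathbb R)$ is spanned by a class $h$ with nonzero top power.

Let $\phi:M\to N$ be a deployment over a complex flag manifold. Then $\dim N>0$, so $H^2(N;\mathbb R)\ne0$. The map $\phi$ is a bundle with connected oriented fiber $\Gamma$, and $\chi(\Gamma)\neq0$. If $e$ is the vertical Euler class, integration along the fiber gives $\phi_*(e\cdot\phi^*a)=\chi(\Gamma)a$. So $\phi^*$ is injective and $h$ comes from $N$. This forces $\dim N=\dim M$. Then there are no vertical fields, and $\phi$ can be a spread only if $M$ is complex.
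\end{proof}

For the other classical groups we can also characterize the single structures that have a strict deployment.

\begin{prop}\label{classical}
Let $\K=\mathbf{SO}(W)$ or $\mathbf{Sp}(W)$, and let $M$ be $\nt$-reductive with $\nt\ne0$. Then $M$ has a strict deployment over a flag manifold if and only if there is a $\V$-invariant isotropic subspace $E\subset W$ with
\[
E=E^\perp\qquad\text{or}\qquad \nt E\subsetneq\nt E^\perp\subset E.
\]
\end{prop}
\begin{proof}
Suppose that some $E=E^\perp$ is invariant. Take $\zt$ containing the element of $i\kt_0$ which is the identity on $E$. Then $\lt$ is a sum of general linear algebras. In suitable coordinates $f_j$ on $\zt$, the elements of $\Zc$ are among the $\pm f_j\pm f_k$ and $\pm2f_j$. So $\Zc$ is reduced and Theorem~\ref{main} applies.

Suppose now that there is no such subspace. In the orthogonal case this also excludes invariant isotropic $E$ with $\dim E^\perp/E=2$. A proper parabolic subgroup $\Q\supset\V$ is the stabilizer of an invariant isotropic flag $0=E_0\subsetneq\dots\subsetneq E_r=E$. Put $E_{r+1}=E^\perp$. The simple root spaces are $\mathrm{Hom}(E_{j+1}/E_j,E_j/E_{j-1})$, $1\le j\le r$. Hence $\Q$ gives a strict deployment exactly when
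\[
\nt E_{j+1}\subset E_j\quad(0\le j\le r),\qquad \nt E_{j+1}\not\subset E_{j-1}\quad(1\le j\le r).
\]
These conditions imply $\nt E\subsetneq\nt E^\perp\subset E$. Conversely, given such an $E$, the flag $E\supset\nt E\supset\nt^2E\supset\cdots$ satisfies them.
\end{proof}

\section{$CR$ twistor spaces}\label{s6}
A node $\alpha$ grades the simple ideal to which it belongs. We denote by $\kt(j)$ the part of this ideal where the coefficient of $\alpha$ is $j$. The sum $\kt^{\alpha,m}=\sum_{j\in\mathbb Z}\kt(jm)$ is the fixed subalgebra of an inner automorphism of the ideal.

\begin{defn}
Let $\qt$ be parabolic, and $\et$ a subalgebra with $\Li(\qt)\subset\et\subset\qt$. The manifold $\K_0/(\K_0\cap\Q)$, with the structure defined by $\et$, is a \emph{$CR$ twistor space} if in each simple ideal of $\kt$ either $\et$ coincides with $\qt$, or
\[
\qt\cap\kt^{\alpha,m}\subset\et\qquad\text{for some crossed node $\alpha$ and some $2\le m\le c_\alpha$.}
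\]
\end{defn}

Complex flag manifolds are included. For simple $\kt$, the displayed condition says that the fibers of the projection onto the homogeneous space with isotropy algebra $\kt_0\cap\kt^{\alpha,m}$ are complex submanifolds. We always have $m\le6$. For $m=2$ these projections are twistor fibrations over inner symmetric spaces, of the kind studied in \cite{BR}.

\begin{lem}\label{full}
A subalgebra $\et$ with $\Li(\qt)\subset\et\subset\qt$ defines a $CR$ twistor space if and only if, for every simple $\zt$-root $\nu$ of $\qt$, it contains a nonzero $\kt_{m\nu}$ with $m\geq1$.
\end{lem}
\begin{proof}
Necessity follows from the first claim of Lemma~\ref{mult}. For the converse we may assume that $\kt$ is simple, because $\et$ contains a Cartan subalgebra, and that $\et\ne\qt$. By (K3) and Lemma~\ref{mult}, there is a crossed node $\alpha$ such that $\et$ contains $\kt_{m\nu_\alpha}$ for some $2\le m\le c_\alpha$, and $\kt_{\nu_\beta}$ for all crossed $\beta\neq\alpha$. Thus $\et\supset\qt\cap\kt(0)$, which contains a Borel subalgebra of $\kt(0)$.

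By (K1), $\kt(m)$ is an irreducible $\kt(0)$-module, so each of its roots is obtained from the lowest one by adding simple roots. Since $0\neq\kt_{m\nu_\alpha}\subset\kt(m)$, the lowest root involves no crossed node other than $\alpha$. Its root vector therefore lies in $\kt_{m\nu_\alpha}\subset\et$, and so $\kt(m)\subset\et$. By (K2), $\kt(jm)\subset\et$ for all $j\ge1$.
\end{proof}

We call $N$ \emph{terminal} if all its equivariant deployments over $\K_0$-homogeneous $CR$ manifolds are $CR$-diffeomorphisms.

\begin{thm}[the general deployment theorem]\label{twistor}
Every $\nt$-reductive manifold has a strict, hence Stein, deployment over a $CR$ twistor space. An $\nt$-reductive manifold is terminal if and only if it is a $CR$ twistor space.
\end{thm}
\begin{proof}
Choose $\zt$ with $C\ne\emptyset$ and a minimal face $F$. Put $\et=\lie(\nt+\Li(\qt_F))$. Then $\Li(\et)=\Li(\qt_F)$ and $\nt(\et)=\et\cap\nt(\qt_F)\supset\nt$. So $M$ has a strict deployment over the manifold defined by $\et$. No wall of $F$ lies in $C$. Hence each simple $\zt$-root of $\qt_F$ has a positive multiple which is the restriction of an element of $\Sc$. By (K1) and Lemma~\ref{full}, the target is a $CR$ twistor space. In particular, terminal $\nt$-reductive manifolds are $CR$ twistor spaces.

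Conversely, let $N$ be the $CR$ twistor space of $\et\subset\qt$. Let $N\to N'$ be an equivariant deployment, where $N'$ has isotropy $\M_0'$ and is described by $\et'\supset\et$. As $\et'$ contains a maximal torus of $\kt_0$, the manifold $N'$ is $\nt$-reductive \cite[Lemma 4.8]{AMN}. Proposition~\ref{test}(1) gives $A\in\at(\M_0')\subset\zt(\qt)$ with $\nt(\et')\subset\nt(\qt_A)$. Then $\et\subset\qt_A$ and, by \eqref{real},
\[
\et\cap\Li(\qt_A)=\et\cap\Li(\et')=\Li(\qt).
\]
By Lemma~\ref{full}, all simple $\zt$-roots of $\qt$ are positive at $A$. So $\qt_A=\qt$ and $\M'_0=\K_0\cap\Q$. Now \eqref{spread} gives $\et'=\et$.
\end{proof}

\section{Minimal orbits of real forms}\label{s7}
Let $\gt_0$ be a noncompact real simple Lie algebra, with complexification $\gt$ and Cartan involution $\theta$. Let $\K_0$ be the corresponding maximal compact subgroup of its adjoint group. A nonempty set $\Phi$ of crossed nodes in the Satake diagram defines a parabolic subalgebra $\ft\subset\gt$ containing the positive root spaces. The orbit $M$ of $\ft$ under the real group is the minimal orbit in the flag manifold of $\ft$. It is $\K_0$-homogeneous and $\nt$-reductive, with $\vt=\ft\cap\kt$ \cite[\S5]{AMN}.

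By \cite[\S\S8, 9]{AMN06}, $M$ is of finite type if and only if every crossed white node is joined by an arrow to an uncrossed node. In this case $M$ is simply connected, so $\M_0$ is connected.

\begin{thm}[deployment of minimal orbits]\label{orbits}
A minimal orbit of finite type has no $\K_0$-equivariant deployment over a flag manifold if $|\Phi|\geq2$ and one of the following holds:
\begin{enumerate}
\item[(a)] $\gt_0=\so(p,q)$, with $q-p\geq6$ even and $p\ne2$, and exactly one of the two spinor nodes is crossed;
\item[(b)] $\gt_0=\mathfrak{sp}(p,q)$, with $p<q$, and $\alpha_{p+q}\in\Phi\subset\{\alpha_{2p+1},\dots,\alpha_{p+q}\}$;
\item[(c)] $\gt_0$ is of type $\mathrm{EIV}$ or $\mathrm{EIX}$, and exactly one or two of $\alpha_2,\alpha_3,\alpha_5$ are crossed;
\item[(d)] $\gt_0$ is of type $\mathrm{FII}$ and $\Phi=\{\alpha_1,\alpha_2\}$.
\end{enumerate}
Every other minimal orbit of finite type has a Stein deployment over a flag manifold.
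\end{thm}

The proof takes up the rest of this section.

\subsection{The weights of $\nt$}
Let $\hg=\hg^+\oplus\hg^-$, with $\hg^+=\hg\cap\kt$, be the complexification of a $\theta$-invariant maximally noncompact Cartan subalgebra. The centralizer $\ct$ of $\hg^-$ in $\kt$ is reductive, with Cartan subalgebra $\hg^+$, and its simple roots are the black nodes. For each positive nonimaginary root $\gamma$ put $Y_\gamma=X_{-\gamma}+\theta X_{-\gamma}$, where $X_{-\gamma}$ is a root vector. The second term belongs to the positive root $\bar\gamma$. The $Y_\gamma$ form a basis of a complement of $\ct$ in $\kt$, and
\begin{equation}\label{v}
\vt=(\ft\cap\ct)\oplus{\sum}_{\mathrm{supp}(\gamma)\cap\Phi=\emptyset}\,\CC Y_\gamma.
\end{equation}
The algebra $\mt$ is spanned by $\Li(\ft\cap\ct)$ and by the $Y_\gamma$ with $\mathrm{supp}(\gamma+\bar\gamma)\cap\Phi=\emptyset$. The space $\at(\M_0)$ lies in the centralizer $\hg^+\oplus\rt$ of $\hg^+$, where $\rt$ is spanned by the $Y_\gamma$ with $\gamma$ real.

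Suppose that the diagram has no arrows. Then $\ct$ is semisimple and $\Phi$ is black. Let $\zt_\Phi\subset\hg^+\cap i\kt_0$ be the annihilator of the uncrossed black roots, and $C_\Phi\subset\zt_\Phi$ the open cone where the crossed roots are positive. For a white simple root $\beta$, the weight $-\beta|_{\hg^+}$ of $Y_\beta$ is dominant for $\ct$. So \eqref{v} gives $\vt\subset\qt_A$ for all $A\in C_\Phi$, and $\zt_\Phi$ is central in $\mt$.

If $Y_\gamma\in\vt$ and $\gamma(A)=0$, then $\gamma$ vanishes on $\zt_\Phi$, being nonpositive on $C_\Phi$. Then $\gamma-\bar\gamma$ is a combination of uncrossed black roots, and $Y_\gamma\in\mt$. We conclude:
\begin{enumerate}
\item[(W)] $\nt\subset\nt(\qt_A)$ for $A\in C_\Phi$. The weights of $\zt_\Phi$ in $\nt$ include the crossed roots and the nonzero restrictions of the $-\beta$, for white $\beta$. All its weights are sums of these.
\end{enumerate}

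For AII, EIV, EVI and EIX we have $\at(\M_0)=\zt_\Phi$, so that $C=C_\Phi$ and Proposition~\ref{test}(3) applies. Indeed, $\rt=0$ in the first two cases. In the last two the real roots form a system $D_4$, and the real simple roots span an $A_2$. Thus $\rt=\so_4\oplus\so_4$, and $\mt$ contains a diagonal $\so_3$, whose centralizer in $\rt$ is zero.

\subsection{Complex and classical algebras}
Split forms have no orbit of finite type with $\Phi\neq\emptyset$. For $\mathfrak{su}(p,q)$ and $\so^*(2n)$, Lemma~\ref{red}(b) applies. If $\gt_0$ is complex, then $\vt=\qt_A\cap\qt_B$ for commuting $A,B\in i\kt_0$, and $\lt=\mt$. The set $\Sc=\{\nu\in\Zc\mid\nu(A)\ge0,\ \nu(B)\geq0\}$ is saturated and $A+B\in C$, so Proposition~\ref{sat} applies.

\emph{The algebra $\mathfrak{sl}_n(\mathbb H)$, of type} AII. The nonzero weights of $\hg^+$ in $\kt$ are $\pm2e_j$ and $\pm e_j\pm e_k$. The black roots are the $2e_j$, and the white nodes give the weights $e_j+e_{j+1}$. Define $A\in C_\Phi$ by $e_j(A)=1$ if $2e_j$ is crossed, and $e_j(A)=0$ otherwise. Its face is a ray, so $\qt_A$ has a single simple $\zt$-root. If all black nodes are crossed, it has value $2$ at $A$ and is the restriction of a crossed root. Otherwise it has value $1$ and is the restriction of some $e_j+e_{j+1}$. By (W), $\pi_A$ is a strict deployment.

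\emph{The algebras $\so(p,q)$ and $\mathfrak{sp}(p,q)$, $p\le q$.} Write the defining module of $\gt$ as an orthogonal sum $P\oplus P'\oplus W_0$. Here $P$ and $P'$ have dimension $p$ in the orthogonal case and $2p$ in the symplectic case, and $\kt$ is the stabilizer of $P$ and of $W=P'\oplus W_0$. Let $\Lambda\subset P\oplus P'$ be the isotropic graph of an anti-isometry.

In the symplectic case, assume first that none of $\alpha_1,\alpha_3,\dots,\alpha_{2p-1}$ is crossed. Then in both cases $\ft$ is the stabilizer of an isotropic flag
\[
\Lambda\oplus E_1\subset\dots\subset\Lambda\oplus E_r,\qquad 0=E_0\subsetneq E_1\subsetneq\dots\subsetneq E_r\subset W_0,
\]
which we take with $r$ minimal. The algebra $\vt$ is the sum of the diagonal copy of $\so(P)$ or $\mathfrak{sp}(P)$, of the stabilizer of $(E_j)$ in the algebra of $W_0$, and of $\mathrm{Hom}(P',E_1)$. So $\nt$ acts only on $W$, where we use Proposition~\ref{classical}. We have $\nt E_r=E_{r-1}$, and also $\nt E_r^\perp=E_r$ unless
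\begin{equation}\label{bad}
r\ge2\quad\text{and}\quad 2\dim E_r=\dim W_0.
\end{equation}
If \eqref{bad} holds and $\gt_0=\so(2,q)$, the sum of $E_r$ with an isotropic line of $P'$ is an invariant subspace $E=E^\perp$. In all these cases there is a strict deployment.

The remaining cases of \eqref{bad} are (a) and (b). There $\at(\M_0)=\zt_\Phi$, with coordinates $f_j$ given by the eigenvalues on $E_j/E_{j-1}$. The set $\Sc$ contains the $f_j-f_{j+1}$ and $2f_r$; in the orthogonal case this uses $\dim E_r/E_{r-1}\ge2$, which holds since $r$ is minimal. So $C=\{f_1>\dots>f_r>0\}$ is a chamber. Its simple $\zt$-root $f_r$ has root space $\mathrm{Hom}(P',E_r/E_{r-1})$ and is not in $\Sc$. By Proposition~\ref{test} there is no equivariant deployment.

Finally, suppose that one of $\alpha_1,\alpha_3,\dots,\alpha_{2p-1}$ is crossed in the symplectic case. Then $\vt$ contains the algebra just studied for $\mathfrak{sl}_p(\mathbb H)$, acting diagonally on $P\oplus P'$. It also contains the stabilizer of the flag $E_1\subset\dots\subset E_r\subset W_0$, $r\ge0$, given by the other crosses. Take $A\in C_\Phi$ acting on $P$ and $P'$ as for AII, and on $E_j/E_{j-1}$ by $r+1-j$.

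On each of $P$ and $W$, the simple root spaces of $\qt_A$ consist of the maps between eigenspaces of $A$ with consecutive nonnegative eigenvalues, and, when $0$ is not an eigenvalue, of the maps from the eigenvalue $-1$ to the eigenvalue $1$. The two subalgebras above have a nonzero component in each of these, with one exception. It occurs when $r=0$, $W_0\neq0$ and $A$ is invertible on $P$, and then $Y_{\alpha_{2p}}$ supplies the missing component. So $\pi_A$ is a strict deployment.

\subsection{Exceptional algebras}
For EII, Lemma~\ref{red}(b) applies. For EVI, the nonzero weights of $\hg^+$, the black roots and the nonzero weights of the white nodes are those of $\mathfrak{sl}_3(\mathbb H)$, and the same argument works.

\emph{Types} EIII \emph{and} EVII. The positive real roots are strongly orthogonal to each other and to the roots of $\ct$. So $\hg^+\oplus\rt$ is a Cartan subalgebra of $\kt$, and $[\rt,\ct]=0$. Suppose that a black node is crossed. The form $\gamma+\bar\gamma$ is orthogonal to the black roots. Hence its support contains all of them, unless $\gamma=\alpha_7$ in EVII. Thus $\mt\subset\ct\oplus\rt$, the span of $\zt$ contains $\rt$, and the rank of $[\lt,\lt]\supset[\mt,\mt]$ is the number of uncrossed black nodes. Lemma~\ref{red}(c) applies, except for EVII with $\Phi=\{\alpha_4\}$.

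In that case let $A\in C_\Phi$ be the coroot of the highest root of $\ct$. It is a coroot of $[\kt,\kt]$, which has type $E_6$, so $\qt_A$ is a maximal parabolic subalgebra. Since $\alpha_4(A)=1$, the map $\pi_A$ is a strict deployment.

If no black node is crossed, the type is EIII and $\Phi$ is $\{\alpha_1\}$ or $\{\alpha_6\}$. The nodes $\alpha_2,\dots,\alpha_5$ form the diagram of $\so(1,7)$, so $\mt$ contains $\so_7$. The only Levi subalgebras of $[\kt,\kt]=\so_{10}$ that contain $\so_7$ are $\so_8\oplus\CC$ and $\so_{10}$. For both, $\Zc$ is reduced.

\emph{Types} EIV \emph{and} EIX. Here $\ct$ has type $D_4$, with central node $\alpha_4$ and outer nodes $\alpha_2,\alpha_3,\alpha_5$. With $\{i,j,k\}=\{2,3,5\}$, the nonzero weights of $\hg^+$ in $\kt$ are the roots of $\ct$ and, up to sign,
\[
\tfrac12(\alpha_i\pm\alpha_j),\qquad \alpha_4+\tfrac12(\alpha_i+\alpha_j),\qquad \varpi_k=\alpha_k+\alpha_4+\tfrac12(\alpha_i+\alpha_j).
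\]
The nonzero weights of the white nodes are $\varpi_3$ and $\varpi_5$. The only elements of $\Zc$ that vanish somewhere in $C$ are the $\frac12(\alpha_i-\alpha_j)$ with both nodes crossed. So there is a unique minimal face $F$, on which the crossed outer roots have a common value $t$.

If none or all of the outer nodes are crossed, the simple $\zt$-roots of $\qt_F$ are restrictions of crossed roots, and $\pi_F$ is a strict deployment. Otherwise they are $t/2$ and, if it is crossed, $\alpha_4$. By (W) and Proposition~\ref{test}, a deployment then exists if and only if $\varpi_3$ or $\varpi_5$ restricts to $t/2$. This happens exactly when $|\Phi|=1$, which gives (c).

\emph{Type} FII. Here $\ct=\so_7$ is embedded in $\so_8\subset\kt=\so_9$ by the spin representation. Use standard coordinates $w_1,\dots,w_4$ and root vectors $Z_\mu$ for $\so_9$. Then $\ct$ is the fixed algebra of the diagram automorphism of $\so_8$ exchanging $w_1-w_2$ and $w_3-w_4$. Up to normalization,
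\[
X_{\alpha_1}=Z_{w_3+w_4},\quad X_{\alpha_2}=Z_{w_2-w_3},\quad X_{\alpha_3}=Z_{w_1-w_2}+Z_{w_3-w_4},\quad Y_{\alpha_4}=Z_{w_1}.
\]
For the following $A\in C_\Phi$, those of these vectors that lie in $\nt$ have components in all simple root spaces of $\qt_A$, so $\pi_A$ is a strict deployment:
\[
\begin{array}{c|cccc}
\Phi&\{\alpha_1\}&\{\alpha_2\}&\{\alpha_1,\alpha_3\}&\{\alpha_1,\alpha_2,\alpha_3\}\\\hline
A&(1,1,1,1)&(1,1,0,0)&(2,1,1,0)&(3,2,1,0)
\end{array}
\]

For $\Phi=\{\alpha_3\}$ take $B=(1,0,0,0)$, and for $\Phi=\{\alpha_2,\alpha_3\}$ take $B=(2,1,0,0)$. Then $B$ commutes with $\mt$, and $\vt=(\ft\cap\ct)\oplus\CC Z_{w_1}$ generates $\qt_B$ together with $\Li(\qt_B)$. Each root vector of $\ct$ in $\nt$ is fixed by the diagram automorphism, so it has a term $Z_\mu$ with $\mu(B)>0$. These vectors and $Z_{w_1}$ span $\nt$ and have distinct $\hg^+$-weights. Hence $\nt\cap\Li(\qt_B)=0$, and $\pi_B$ is a deployment. It is Stein by Lemma~\ref{stein}(b), with $A=(3,1,1,-1)$ and $A=(5,3,1,-1)$ respectively.

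For $\Phi=\{\alpha_1,\alpha_2\}$, the centralizer of $\hg^+$ and $X_{\alpha_3}$ gives $\at(\M_0)=\zt_\Phi=\{(a,a,b,b)\}$. The cone $C=\{a>b>0\}$ is a chamber, with simple $\zt$-roots $a-b$ and $b$. By (W), the elements of $\Sc$ are sums of $a-b$, $2b$ and $a$. So $b\notin\Sc$, and Proposition~\ref{test} gives (d). This completes the proof of Theorem~\ref{orbits}.\qed

\section{Beyond $\nt$-reductiveness}\label{s8}
Theorem~\ref{main} refines the Borel--Tits theorem, and in this form it applies to orbits of any dimension.

\begin{prop}
Let $\V$ be an algebraic subgroup of $\K$, with a maximal compact subgroup $\M_0\subset\K_0$ for which $\Zc(\M_0)$ is reduced. Then $\V$ lies in a parabolic subgroup $\Q$ whose unipotent radical is the normal closure in $\Q$ of that of $\V$. The fibration $\K/\V\to\K/\Q$ has affine fibers and restricts to a $CR$-spread on every $\K_0$-orbit.
\end{prop}
\begin{proof}
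By (K1) and (K3), a subspace of $\nt(\qt)$ generates $\qt$ together with $\Li(\qt)$ exactly when it has a nonzero component in every simple root space. This is also the condition for it to generate $\nt(\qt)$ as an ideal of $\qt$. So a strict deployment of the orbit $\K_0/\M_0$ provides $\Q$. The last formulation is invariant under $\Ad(\K)$. Hence \eqref{spread} holds for all pairs $\Ad(g)\vt\subset\Ad(g)\qt$, and these describe the other orbits and their images.
\end{proof}

\begin{prop}
Let $M$ be any $\K_0$-homogeneous $CR$ manifold. Suppose that it has an equivariant $CR$ map with totally real fibers onto a flag manifold $\K/\mathbf P$ with $\Zc(\K_0\cap\mathbf P)$ reduced. Then $M$ has an equivariant deployment over a flag manifold. For groups of type $A$, the existence of such a map is therefore necessary and sufficient.
\end{prop}
\begin{proof}
Let $\mathfrak p$ be the Lie algebra of $\mathbf P$. The algebra $\et=\lie(\vt+\Li(\mathfrak p))\subset\mathfrak p$ defines an $\nt$-reductive structure on $\K_0/(\K_0\cap\mathbf P)$. Theorem~\ref{main} gives a deployment of it over some $\K/\Q$. Then $\lie(\vt+\Li(\qt))=\lie(\et+\Li(\qt))=\qt$ and $\vt\cap\Li(\qt)=\vt\cap\Li(\mathfrak p)=\mt$.
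\end{proof}

\section{Two examples}\label{s9}
\begin{exam}\label{ex1}
Let $\K_0=\mathbf{Sp}(2)$, let $\M_0$ be a maximal torus, and let $\nt$ be the root space of $2e_1$. The minimal faces of $C=\{e_1>0\}$ are the rays through $(1,0)$ and $(1,\pm1)$. All three parabolic subalgebras are maximal, as \cite[Theorem 7.8]{AMN} requires. By Proposition~\ref{test}, the last two give deployments and the first does not. So the choice made in Lemma~\ref{corner} is needed even when $\Zc$ is reduced.
\end{exam}

\begin{exam}
Let $W$ be the orthogonal sum of the symplectic spaces $U\oplus U^*$ and $\CC^2$. Take $\K=\mathbf{Sp}(W)$, with $\M_0=\mathbf{Sp}(1)$ acting on $\CC^2$. Let $\nt\subset S^2U$ be a nonzero space of quadratic forms on $U^*$ without common kernel. We claim that $M$ has a strict deployment over a flag manifold if and only if these forms have a common zero $\xi\ne0$.

Invariant isotropic subspaces lie in $U\oplus U^*$, so only the second alternative of Proposition~\ref{classical} can occur. Given $\xi$, it holds for $E=\ker\xi\subset U$. Conversely, if it holds for $E$, some $w\in E^\perp$ has a component $\xi\ne0$ in $U^*$. For $X\in\nt$ the vector $Xw\in E$ is orthogonal to $w$, which means $X(\xi,\xi)=0$.

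Thus, outside the range of Theorem~\ref{main}, deciding whether a single structure has a strict deployment includes deciding whether a system of quadrics has a solution.
\end{exam}

\begin{thebibliography}{99}
\bibitem{AS} D.~V. Alekseevsky and A.~F. Spiro, \emph{Invariant CR structures on compact homogeneous manifolds}, Hokkaido Math. J. \textbf{32} (2003), 209--276.
\bibitem{AMN06} A. Altomani, C. Medori and M. Nacinovich, \emph{The CR structure of minimal orbits in complex flag manifolds}, J. Lie Theory \textbf{16} (2006), 483--530; arXiv:math/0507272.
\bibitem{AMN} A. Altomani, C. Medori and M. Nacinovich, \emph{Reductive compact homogeneous CR manifolds}, arXiv:1106.2779; Transform. Groups \textbf{18} (2013), 289--328.
\bibitem{BT} A. Borel and J. Tits, \emph{\'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs.~I}, Invent. Math. \textbf{12} (1971), 95--104.
\bibitem{BR} F.~E. Burstall and J.~H. Rawnsley, \emph{Twistor theory for Riemannian symmetric spaces}, Lecture Notes in Math. 1424, Springer, 1990.
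\bibitem{GH} B. Gilligan and A. Huckleberry, \emph{Fibrations and globalizations of compact homogeneous CR-manifolds}, Izv. Math. \textbf{73} (2009), 501--553.
\bibitem{KM} K. Knauer and T. Marc, \emph{Corners and simpliciality in oriented matroids and partial cubes}, arXiv:2002.11403.
\bibitem{Ko} B. Kostant, \emph{Root systems for Levi factors and Borel--de Siebenthal theory}, in: Symmetry and spaces, Progr. Math. 278, Birkh\"auser, 2010, 129--152; arXiv:0711.2809.
\bibitem{MN} S. Marini and M. Nacinovich, \emph{Mostow's fibration for canonical embeddings of compact homogeneous CR manifolds}, Rend. Semin. Mat. Univ. Padova \textbf{140} (2018), 1--43.
\bibitem{We} B. Weisfeiler, \emph{On one class of unipotent subgroups of semisimple algebraic groups}, Uspekhi Mat. Nauk \textbf{21} (1966); English translation, arXiv:math/0005149.
\end{thebibliography}
\end{document}
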